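\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\renewcommand{\paragraph}{\subsubsection*}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\fdim}{fdim}
\DeclareMathOperator{\Max}{Max}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A Short Proof for Strongly Monotone Descending Chains]
{A Short Proof of the Length Bound for\\ Strongly Monotone Descending
Chains over \texorpdfstring{$\N^d$}{Nd}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmitz and Sch\"utze (ICALP 2024) bound the length of controlled
strongly monotone descending chains of downwards-closed subsets
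of~$\N^d$.  Their theorem implies that the backward coverability
algorithm takes time $n^{2^{O(d)}}$ on unary vector addition systems
and invertible affine nets.

We give a short proof of this theorem, with the same hypotheses and
exactly the same bound.  The original proof propagates an invariant,
thinness, from ideal to ideal along the chain.  We replace this with a
three-line lemma, which bounds the $j$th smallest component of an
ideal by the size of a single earlier set in the chain; the pigeonhole
principle does the rest.  We also obtain short proofs of the
accompanying results on thin ideals and filters and of the
applications to coverability.
\end{abstract}
\maketitle

\section{Introduction}

\paragraph{Well-Quasi-Orders\nopunct} explain why many verification
procedures terminate.  A standard example is the backward coverability
algorithm~\cite{abdulla00,finkel01}: the configurations that cannot
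cover a given target within $k$ steps form a downwards-closed
set~$D_k$, these sets shrink as $k$ grows, and over a well-quasi-order
they cannot shrink forever.  This argument says little about the
running time.  Over $\N^d$, a descending chain can have Ackermannian
length even when the numbers describing its sets grow
slowly~\cite[Thm.~3.10]{lazic21}, whereas on vector addition systems
(VAS) the algorithm stops in double exponential
time~\cite{bozzelli11}.

\paragraph{Descending Chains.}
Lazi\'c and Schmitz~\cite{lazic21} account for this gap through a
monotonicity property of the chains produced by VAS.  We work with a
less demanding property, \emph{strong monotonicity}, which says that
the dimension of what is removed at each step never increases.  It
comes from the work of Novikov and Yakovenko~\cite{novikov99} on
polynomial ideals, and was applied to polynomial automata and
invertible affine nets by Benedikt, Duff, Sharad, and
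Worrell~\cite{benedikt17}.

\paragraph{Fine-grained Bounds for VAS Coverability.}
For a $d$-dimensional VAS of unary size~$n$, Rackoff's
argument~\cite{rackoff78} bounds the length of shortest covering
executions by $n^{2^{O(d\lg d)}}$.  K\"unnemann, Mazowiecki,
Sch\"utze, Sinclair-Banks, and W\k{e}grzycki~\cite{kunnemann23}
lowered this to $n^{2^{O(d)}}$, which matches Lipton's
construction~\cite{lipton76}; their bound has since been extended to
the geometric dimension~\cite{czerwinski26}.  These results concern
executions.  The corresponding statement for arbitrary controlled
strongly monotone chains is due to Schmitz and
Sch\"utze~\cite[Thm.~3.6]{ss24}, and theirs is the only proof of it
that we know of.

\paragraph{Thinness.}
Both \cite{kunnemann23} and \cite{ss24} count \emph{thin} vectors,
whose finite components can be matched with an increasing list of
thresholds.  Most of the work in~\cite[Lem.~3.4 and Claim~3.5]{ss24}
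goes into showing that the ideals in the chain are thin.  Each ideal
is traced back through a sequence of ancestors, the step where their
dimension jumps is located, and a bijection witnessing the thinness of
that ancestor is extended to the new finite components.  This argument
is in mutual induction with the bound on the length, for which a
second sequence of ideals is extracted and split.

\paragraph{Contributions.}
We show that no invariant has to be passed from ideal to ideal.
Suppose that, from step~$m$ onwards, only ideals with at least $j$
finite components are removed.  Then each of them has $j$ components
bounded by the size of~$D_m$, however late it is removed.  This
follows from a single inclusion, and uses neither induction, nor
control, nor monotonicity (Lemma~\ref{lem-check}).  The bounds for
different values of~$j$ are obtained independently, and sorting the
components is enough to combine them.  One application of the
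pigeonhole principle per dimension then gives the theorem of Schmitz
and Sch\"utze (Theorem~\ref{th-main}).  The entire proof is in
\S\ref{sub-proof}.

The remainder of the paper recovers the consequences of the theorem:
thinness of ideals and filters in \S\ref{sub-thin}, and the bounds for
VAS and for invertible and strictly increasing affine nets, all three
by the same argument, in \S\ref{sec-apps}.

Two ingredients of the main proof are borrowed.  Bounding a chain one
dimension at a time, in terms of the set at which that dimension is
reached, goes back to~\cite{novikov99} and also
underlies~\cite{benedikt17,lazic21,ss24}.  The final count is the
count of thin vectors from~\cite{kunnemann23,ss24}.  What we add is
the direct comparison of an ideal with one earlier set for
\emph{each}~$j$.

\section{Well-Quasi-Orders and Ideals}\label{sec-ideals}

We use the definitions of~\cite{ss24}.  Let
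$\N_\omega\eqdef\N\cup\{\omega\}$, with $\omega$ above every natural
number, and let $\sqsubseteq$ be the component-wise order
on~$\N_\omega^d$.  We write $v(i)$ for the $i$th component of a
vector~$v$, and $e_i$ for the $i$th unit vector.  A \emph{descending
chain} is a sequence $D_0\supsetneq D_1\supsetneq\cdots$ of
downwards-closed subsets of~$\N^d$.  As $\N^d$ is well-quasi-ordered,
such a chain ends with some set~$D_\ell$.  We call $\ell$ its
\emph{length} and $0,\dots,\ell-1$ its \emph{steps}.

\paragraph{Order Ideals.}
An \emph{ideal} is a non-empty downwards-closed subset of $\N^d$ that
contains an upper bound for any two of its elements.  Let $\Max D$ be
the set of inclusion-maximal ideals included in~$D$.  The following
standard description is the only outside result used in
\S\ref{sec-main}.

\begin{fact}[see \cite{goubault20}]\label{fc-ideals}
The ideals of $\N^d$ are the sets $\{x\in\N^d\mid x\sqsubseteq v\}$
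for $v\in\N_\omega^d$.  If $D\subseteq\N^d$ is downwards-closed, then
$\Max D$ is finite, and every ideal included in $D$ is included in a
member of $\Max D$.
\end{fact}

We treat an ideal and its vector as the same object, so that inclusion
is~$\sqsubseteq$.  The \emph{finite dimension} $\fdim I$ is the number
of components of $I$ other than~$\omega$.

\paragraph{Proper Ideals and Monotonicity.}
An ideal is \emph{proper} at step~$k$ if it belongs to
$\Max D_k\setminus\Max D_{k+1}$, or equivalently, if it belongs to
$\Max D_k$ and is not included in~$D_{k+1}$.  Thus every step has a
proper ideal, and no ideal is proper at two different steps.  The
chain is \emph{strongly monotone} if, for every ideal $I$ proper at a
step~$k+1$, some ideal $J$ proper at step~$k$ satisfies
$\fdim J\leq\fdim I$.

\paragraph{Controlled Sequences.}
The \emph{size} $\|D\|$ is the largest finite component of any member
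of $\Max D$, or $0$ if there is none.  Let $n_0\in\N$, and let
$g\colon\N\to\N$ be monotone with $g(x)\geq x$ for all~$x$.  The chain
is \emph{$(g,n_0)$-controlled} if $\|D_k\|\leq g^k(n_0)$ for all~$k$,
where $g^k$ denotes the $k$-fold composition of~$g$.

\begin{example}\label{ex-chain}
Consider the chain over $\N^2$ given by
\begin{align*}
\Max D_0&=\{(1,\omega),(\omega,1)\},&
\Max D_1&=\{(1,\omega),(9,1),(\omega,0)\},\\
\Max D_2&=\{(1,\omega),(8,1),(\omega,0)\},&
\Max D_3&=\{(1,\omega),(\omega,0)\}.
\end{align*}
Its proper ideals are $(\omega,1)$, $(9,1)$, and $(8,1)$, in this
order, so it is strongly monotone.  Its sets have sizes $1$, $9$, $8$,
and~$1$.
\end{example}

\section{Main Result}\label{sec-main}

We recall the bound in \S\ref{sub-bounds}, prove it in
\S\ref{sub-proof}, and deduce the results on thinness in
\S\ref{sub-thin}.

\subsection{Bounds and Sorted Components}\label{sub-bounds}
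Fix $d$, $g$, and~$n_0$.  The bounds of~\cite[Sec.~3.1]{ss24} are
$L_0\eqdef0$ and, for $1\leq i\leq d$,
\begin{equation}\label{eq-bounds}
N_i\eqdef g^{L_{i-1}+1}(n_0),\qquad
P_i\eqdef\prod_{j=1}^{i}(d-j+1)(N_j+1),\qquad
L_i\eqdef L_{i-1}+P_i.
\end{equation}
The sequences $(L_i)$ and $(N_i)$ are non-decreasing.

For $v\in\N_\omega^d$, let $v[1]\leq\cdots\leq v[d]$ be the components
of $v$ in sorted order.  Thus $v[j]\leq b$ means that at least $j$
components of $v$ are at most~$b$.  In particular, $u\sqsubseteq v$
implies $u[j]\leq v[j]$.

\subsection{Checkpoint Lemma}\label{sub-proof}
The following lemma holds in any descending chain
$D_0\supsetneq\cdots\supsetneq D_\ell$.  Its point is that the bound
depends on the ``checkpoint''~$m$ and not on~$k$.

\begin{lemma}[Checkpoint]\label{lem-check}
Let $m\leq k\leq\ell$ and $1\leq j\leq d$, and assume that every ideal
proper at step $m$ or later has at least $j$ finite components.  If
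$I\in\Max D_k$ and $\fdim I\geq j$, then $I[j]\leq\|D_m\|$.
\end{lemma}
\begin{proof}
As $I\subseteq D_k\subseteq D_m$, we have $I\subseteq J$ for some
$J\in\Max D_m$.  If $J$ is still in $\Max D_k$, then $J=I$; if not,
then $J$ is proper at one of the steps $m,\dots,k-1$.  Either way
$\fdim J\geq j$, hence $I[j]\leq J[j]\leq\|D_m\|$.
\end{proof}

In Example~\ref{ex-chain}, the lemma bounds the smaller component of
$(8,1)$ by $\|D_0\|=1$ and the larger one by $\|D_1\|=9$.

\begin{theorem}[{Schmitz and Sch\"utze \cite[Thm.~3.6]{ss24}}]
\label{th-main}
Every $(g,n_0)$-controlled strongly monotone descending chain
$D_0\supsetneq\cdots\supsetneq D_\ell$ over $\N^d$ has length
$\ell\leq L_d+1$.
\end{theorem}
\begin{proof}
We show by induction on $i=0,\dots,d$ that
\begin{equation}\tag{$\ast_i$}
\text{every ideal $I$ proper at a step $k>L_i$ satisfies $\fdim I>i$.}
\end{equation}
Since no ideal has more than $d$ finite components, $(\ast_d)$ says
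that there is no step $k>L_d$, which is the theorem.  Statement
$(\ast_0)$ holds because $D_k\neq\N^d$ for $k>0$.

Let $i\geq1$ and suppose that $(\ast_i)$ fails.  By strong
monotonicity, each of the $P_i+1$ steps $k=L_{i-1}+1,\dots,L_i+1$ then
has a proper ideal $I_k$ with $\fdim I_k\leq i$, and in fact
$\fdim I_k=i$ by~$(\ast_{i-1})$.  For each $1\leq j\leq i$, statement
$(\ast_{j-1})$ is the assumption of Lemma~\ref{lem-check} for
$m=L_{j-1}+1$, so
\[
I_k[j]\leq\|D_{L_{j-1}+1}\|\leq N_j.
\]
Now $I_k$ is determined by the positions and values of its $i$ finite
components.  When these are listed in sorted order, there are $d-j+1$
choices for the position of the $j$th one and at most $N_j+1$ for its
value.  This leaves at most $P_i$ possibilities for $P_i+1$ steps, so
some ideal is proper at two different steps, a contradiction.
\end{proof}

\subsection{Thin Order Ideals and Filters}\label{sub-thin}
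Call an ideal $I$ \emph{thin} if $I[j]\leq N_j$ for all
$1\leq j\leq\fdim I$, and a vector $v\in\N^d$ \emph{nearly thin} if
$v[j]\leq N_j+1$ for all $1\leq j\leq d$.  Because $(N_j)$ is
non-decreasing, this is equivalent to the definitions by bijections
in~\cite{ss24}.  The next two statements are Corollary~3.7 and
Proposition~3.8 of that paper.  The first, together with
$(\ast_0),\dots,(\ast_d)$, also gives its Lemma~3.4.

\begin{corollary}\label{cor-thin}
In a $(g,n_0)$-controlled strongly monotone descending chain, all the
members of $\Max D_k$ are thin, for every~$k$.
\end{corollary}
\begin{proof}
Let $I\in\Max D_k$, $1\leq j\leq\fdim I$, and $m\eqdef L_{j-1}+1$.  If
$k<m$, then $I[j]\leq g^k(n_0)\leq N_j$.  Otherwise
$I[j]\leq\|D_m\|\leq N_j$ by $(\ast_{j-1})$ and
Lemma~\ref{lem-check}.
\end{proof}

\begin{proposition}\label{prop-filter}
Let $D\subseteq\N^d$ be downwards-closed.  If all the members of
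$\Max D$ are thin, then all the minimal elements of $\N^d\setminus D$
are nearly thin.
\end{proposition}
\begin{proof}
Let $v$ be such a minimal element, let $j$ satisfy $v[j]>0$, and pick
$c$ with $v(c)=v[j]$.  By minimality, $v-e_c\sqsubseteq I$ for some
$I\in\Max D$, and $I(c)=v(c)-1$ because $v\not\sqsubseteq I$.  If
$j\leq\fdim I$, then $v[j]-1\leq(v-e_c)[j]\leq I[j]\leq N_j$.
Otherwise $v[j]-1=I(c)\leq N_{\fdim I}\leq N_j$.
\end{proof}

\section{Applications}\label{sec-apps}

For completeness, we derive from Theorem~\ref{th-main} the bounds
of~\cite[Sec.~4]{ss24} for VAS and affine nets.  From now on,
$d\geq1$.

\subsection{Coverability in Vector Addition Systems and Affine Nets}
An \emph{affine net}~\cite{finkel04} is a finite set of partial maps
on $\N^d$ of the form
\[
f(x)=A(x-a)+b\qquad\text{for }x\sqsupseteq a,
\]
where $a,b\in\N^d$ and $A\in\N^{d\times d}$.  Each such map is
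monotone and has an upwards-closed domain.  In a VAS, every $A$ is the
identity.  A net is \emph{strictly increasing}~\cite{bonnet12} if
every $A$ has a positive diagonal, and
\emph{invertible}~\cite{benedikt17} if every $A$ has a non-zero
determinant.  In all three cases,
\begin{equation}\label{eq-perm}
\text{each $A$ has a permutation $\pi$ with $A(\pi(i),i)>0$ for
all~$i$.}
\end{equation}
Indeed, the identity works in the first two cases, and any non-zero
term in the Leibniz expansion of $\det A$ provides $\pi$ in the third.

\paragraph{The Backward Coverability Algorithm.}
The \emph{coverability problem} asks, given a net and $s,t\in\N^d$,
whether some sequence of maps of the net leads from $s$ to a vector
$t'\sqsupseteq t$.  Let $U_k$ be the upwards-closed set of vectors
from which at most $k$ maps suffice.  The backward
algorithm~\cite{abdulla00,finkel01} computes the minimal elements of
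$U_0,U_1,\dots$, stops at the first $\ell$ with $U_{\ell+1}=U_\ell$,
and tests whether $s\in U_\ell$.  Following~\cite{lazic21}, we
consider the complements $D_k\eqdef\N^d\setminus U_k$.  They satisfy
\begin{equation}\label{eq-dual}
D_{k+1}=\{x\in D_k\mid f(x)\in D_k\text{ for every map $f$ of the net
defined at }x\},
\end{equation}
so they form a descending chain
$D_0\supsetneq\cdots\supsetneq D_\ell$ and are constant afterwards.

\paragraph{Control.}
Let $n\geq2$ bound the components of $t$ and of all the vectors~$a$.
Write $x\equiv_m y$ if, for every~$i$, the numbers $x(i)$ and $y(i)$
are equal or both at least~$m$.  The next statement is a form of
Rackoff's observation~\cite{rackoff78} that short executions cannot
tell large values apart; compare~\cite[Prop.~4.7]{ss24}.

\begin{proposition}\label{prop-ctrl}
In any affine net, $D_k$ is a union of classes of~$\equiv_{(k+1)n}$.
The chain is $(g,n)$-controlled for $g(x)\eqdef x+n$.
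\end{proposition}
\begin{proof}
Whether $x\sqsupseteq t$ depends only on the $\equiv_n$-class of~$x$.
If $x\equiv_{m+n}y$, then the same maps $f$ are defined at $x$ and
at~$y$.  For each of them $x-a\equiv_m y-a$, hence
$f(x)\equiv_m f(y)$ because $A$ and $b$ have entries in~$\N$.  The
first assertion follows from~\eqref{eq-dual} by induction on~$k$.

Consequently, an ideal included in $D_k$ remains so when a finite
component of value at least $(k+1)n$ is replaced by~$\omega$.  A
maximal ideal thus has no such component, and
$\|D_k\|\leq(k+1)n=g^k(n)$.
\end{proof}

\paragraph{Strong Monotonicity.}
Here we follow \cite[Claim~4.2]{lazic21} and \cite[Prop.~4.10]{ss24},
with \eqref{eq-perm} in place of the linear independence argument of
the latter.

\begin{proposition}\label{prop-mono}
If the net satisfies~\eqref{eq-perm}, then the chain is strongly
monotone.
\end{proposition}
\begin{proof}
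Let $I$ be proper at step~$k+1$.  By~\eqref{eq-dual}, there are
$x\in I$ and a map $f$ defined at $x$ with $f(x)\notin D_{k+1}$.  As
$f$ is monotone with an upwards-closed domain, the downward closure of
$f(I)$ is an ideal.  Since $I\subseteq D_{k+1}$, this ideal is
included in~$D_k$, and hence in some $J\in\Max D_k$.  Then $J$
contains $f(x)$, so it is proper at step~$k$.

Let $\pi$ be given by~\eqref{eq-perm} for the matrix of~$f$.  If
$I(i)=\omega$, then for every $r\in\N$ the ideal $J$ contains
$f(x+re_i)$, whose component $\pi(i)$ is at least~$r$.  Thus
$J(\pi(i))=\omega$.  As $\pi$ is injective, $\fdim J\leq\fdim I$.
\end{proof}

\subsection{Complexity Upper Bounds}
It remains to evaluate $L_d$ for $g(x)=x+n$ and $n_0=n$.  Let
$B\eqdef(2dn)^{2^d}$, which is in $n^{2^{O(d)}}$.

\begin{theorem}\label{th-nets}
For an affine net satisfying~\eqref{eq-perm}, the length $\ell$ of the
chain computed by the backward algorithm satisfies $(\ell+1)n\leq B$.
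\end{theorem}
\begin{proof}
Put $M_i\eqdef L_i+2$ and $P_0\eqdef1$.  By~\eqref{eq-bounds},
$P_i\leq M_i-1$ and $N_{i+1}=nM_i$ for $0\leq i<d$.  Since
$d(n-1)\geq1$,
\[
M_{i+1}=M_i+(d-i)P_i(N_{i+1}+1)
\leq M_i+d(M_i-1)(nM_i+1)\leq dnM_i^2.
\]
Thus $dnM_{i+1}\leq(dnM_i)^2$, and $M_0=2$ gives $dnM_d\leq B$.
Finally, $\ell+1\leq M_d$ by Propositions~\ref{prop-ctrl}
and~\ref{prop-mono} and Theorem~\ref{th-main}.
\end{proof}

\begin{corollary}
For VAS, strictly increasing affine nets, and invertible affine nets,
the backward algorithm can be run in time $n^{2^{O(d)}}$ on inputs of
dimension $d$ and unary size~$n$.  When $d$ is part of the input,
coverability is \textup{\textsf{EXPSPACE}}-complete for each of these
classes, with a unary or a binary encoding.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop-ctrl} and Theorem~\ref{th-nets}, capping the
components of a vector at $B$ does not affect its membership in
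any~$U_k$.  Hence the minimal elements of every $U_k$ lie in
$\{0,\dots,B\}^d$.  There are at most $B$ iterations, and each can be
carried out by testing all the vectors of this box
against~\eqref{eq-dual}.  The total time is polynomial in $n$ and
$(B+1)^d$, hence in $n^{2^{O(d)}}$.

For the same reason, coverability can be decided by guessing an
execution from~$s$ one map at a time, capping every vector at~$B$.  A
capped vector takes $O(d\,2^d\lg(2dn))$ bits.  This is exponential in
the input size even for a binary encoding, where $n$ is at most
exponential, and Savitch's theorem removes the non-determinism.  The
lower bound is Lipton's theorem that VAS coverability is
\textsf{EXPSPACE}-hard~\cite{lipton76}.
\end{proof}

\end{document}
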